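\documentclass[aps,prd,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\begin{document}
\title{Self-consistent relativistic scattering of infinite statistics particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinite statistics is the $q=0$ member of the quon family. Its
interacting relativistic theory has been argued to obey cluster
decomposition and to be renormalizable, but to violate CPT in
vector-spinor interactions. We determine which interactions are
consistent. For every $|q|<1$, unitarity and insensitivity to one
distant spectator force the number of particles plus antiparticles to be
conserved. For massive particles we find, without perturbation theory,
all $S$-matrices that factorize for every ordering of the particles. The
earlier prescription for interactions can violate both clustering and
Lorentz invariance. We replace it by a unitary $S$-matrix that has both
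properties, preserves CPT also in vector-spinor interactions, and is
renormalized to all orders. Crossing symmetry cannot be added: it makes
the infinite statistics particles free.
\end{abstract}
\maketitle

\section{Introduction}
Quantum mechanics alone does not require identical particles to be bosons
or fermions \cite{Messiah}. It admits statistics of infinite order
\cite{HST,DHR}, and Greenberg realized one of them with the algebra
$a_ka_l^\dagger=\delta_{kl}$ \cite{G90}. This infinite statistics lies
midway in the quon family, which joins the Fermi and Bose algebras
\cite{G91}. Its $n!$ orderings of $n$ different one-particle states are
all independent. It has been used for black holes \cite{Strominger}, dark
energy \cite{Ng} and large $N$ matrix models \cite{GG}.

Whether such particles can interact relativistically is a delicate
question. Fredenhagen excluded them from massive theories with local
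observables \cite{Fredenhagen}, and Chow and Greenberg excluded
relativistic quons using conservation of statistics \cite{Chow}. Cao,
Chen and Li proposed a nonlocal interaction to avoid these obstacles
\cite{CCL1}. Its selection rule is that infinite statistics particles
occur on both sides of a reaction or on neither. They then argued that
the theory clusters, that it is renormalizable by power counting, and
that Lorentz invariance forces CPT violation in vector-spinor couplings
\cite{CCL2}. Recent work builds on this relativistic extension
\cite{Bortolotti}, and clustering continues to be listed among the
properties of quon theories \cite{Bortolotti,Wang}.

In this paper we study the question directly for the $S$-matrix. We show
that clustering implies a much stronger selection rule, the exact
conservation of the number of infinite statistics particles. We classify
the massive $S$-matrices that factorize for all orderings, with arbitrary
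production of ordinary particles. Explicit examples show that the
prescription of Refs.~\cite{CCL1,CCL2} guarantees neither clustering nor
Lorentz invariance. We construct a replacement that has both, is CPT
invariant, and is renormalized to all orders. Finally we show that any
interacting theory of this kind must give up crossing symmetry.

Several ingredients have a history. The factor $n!$ behind the selection
rule is the one that gives the quon gas a Gibbs paradox \cite{Werner};
see Ref.~\cite{Poly} for the related factorization of partition
functions. Recursive constructions of clustering relativistic dynamics
are due to Sokolov and to Coester and Polyzou \cite{Sokolov,CP}, and were
extended to a bounded number of produced particles in
Ref.~\cite{Polyzou}. We also use Greenberg's picture of infinite
statistics as a hidden label \cite{G90}, the exponential form of the
$S$-matrix \cite{DPV}, and the replica method of removing closed loops
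\cite{DS}.

The plan is the following. Section \ref{s2} sets up the states and
operators. Section \ref{s3} gives the selection rule and the
classification. Sections \ref{s4}, \ref{s5} and \ref{s6} treat CPT,
renormalization and crossing, and Sec.~\ref{s7} concludes. The
non-perturbative proofs needed for the classification are in the
Appendix.

\section{Infinite statistics}\label{s2}
We use the conventions of Ref.~\cite{Weinberg}. The quon algebra is
\begin{equation}\label{quon}
a(f)a^\dagger(g)-q\,a^\dagger(g)a(f)=\langle f,g\rangle,\qquad
a(f)|0\rangle=0 .
\end{equation}
Here $f,g$ belong to a one-particle space $\mathfrak h$ that contains
finitely many species, antiparticles included. Let $\mathcal F$ be the
Fock space of the ordinary bosons and fermions. For $q=0$ the space of
asymptotic states is
\begin{equation}
\mathcal H=\bigoplus_{n\ge0}\mathcal H_n,\qquad
\mathcal H_n=\mathfrak h^{\otimes n}\otimes\mathcal F ,
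\end{equation}
with $a^\dagger(f_1)\cdots a^\dagger(f_n)|0\rangle=f_1\otimes\cdots\otimes f_n$.
We call the factors of $\mathfrak h^{\otimes n}$ \emph{slots}. The
operator $N$, equal to $n$ on $\mathcal H_n$, counts particles plus
antiparticles.

For $|q|<1$ the inner product on $\mathcal H_n$ is
$\langle\Phi,G_q\Psi\rangle$ with $G_q=\sum_\pi q^{i(\pi)}\pi$. The sum
runs over slot permutations and $i(\pi)$ counts inversions. The operator
$G_q$ is positive and invertible \cite{BS,Zagier}. Hence $G_q^{1/2}$ is a
linear combination of slot permutations that maps the quon space
unitarily onto the $q=0$ space. It commutes with the Poincar\'e group and
preserves every permutation invariant subspace. Through this map our
results on $S$-matrices hold for all $|q|<1$, and we set $q=0$.

We write $P$ for the total four-momentum, $\mathcal M=\sqrt{-P^2}$ for
the invariant mass, and $U(\boldsymbol x)$ for a space translation.
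Except in the selection rule, all masses are at least $m_0>0$, so bounded
energy implies bounded particle number. Scattering operators and their
kernels are taken to conserve the fermion parity of $\mathcal F$.

In Refs.~\cite{CCL1,CCL2} an interaction density $\mathscr H$ is built
from creation fields $\psi^-$ and annihilation fields $\psi^+$. It is
then replaced by $\mathcal A(\mathscr H)$, where
\begin{equation}\label{A}
\mathcal A(O)=\sum_{s\ge0}\sum_{k_1,\dots,k_s}
a^\dagger_{k_1}\cdots a^\dagger_{k_s}\,O\,a_{k_s}\cdots a_{k_1}.
\end{equation}
The $s$th term removes the first $s$ slots, applies $O$, and restores
them. For a two-body operator this gives
$\mathcal A(O)=\sum_iO_{i,i+1}$, so only neighboring slots interact.

To combine $c$ subsystems we must say which slots each one occupies. An
\emph{ordering} $w=(I_1,\dots,I_c)$ divides $\{1,\dots,n\}$ into
disjoint, possibly empty, sets. Define
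\begin{equation}
J_w:\ \mathcal H_{|I_1|}\otimes\cdots\otimes\mathcal H_{|I_c|}\to\mathcal H_n
\end{equation}
as follows. It places the infinite statistics particles of the $j$th
factor in the slots $I_j$, keeping their order, and it multiplies the
creation operators of the ordinary particles. This map intertwines the
Poincar\'e transformations and is bounded at bounded energy. Put
\begin{equation}
J_w^x=J_w\,[U(\boldsymbol x_1)\otimes\cdots\otimes U(\boldsymbol x_c)],
\end{equation}
and let $x\to\infty$ mean that all distances
$|\boldsymbol x_i-\boldsymbol x_j|$ diverge. Overlaps between wave
packets of different subsystems then vanish by the Riemann-Lebesgue
lemma. For vectors of bounded energy this gives
\begin{equation}\label{orth}
\langle J^x_{w'}\Phi,J^x_w\Psi\rangle\to\delta_{ww'}\langle\Phi,\Psi\rangle .
\end{equation}

For an operator $K$ that commutes with $N$ and $P$ we shall use, in place
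of Eq.~(\ref{A}),
\begin{equation}\label{B}
\mathcal B(K)=\sum_{I\subset\{1,\dots,n\}}
J_{(I,I^c)}\,(K\otimes1)\,J_{(I,I^c)}^\dagger
\qquad\text{on }\mathcal H_n .
\end{equation}
The adjoint maps split the particles into two groups in all possible
ways. Thus $\mathcal B(K)$ applies $K$ to every subset of the particles
and leaves the rest alone. On $\mathcal F$ it is the usual normal-ordered
operator with kernel $K$. For a two-body operator on
$\mathfrak h\otimes\mathfrak h$ it is $\sum_{i<j}K_{ij}$.

\section{Cluster decomposition}\label{s3}
In conventional theory the outcome of an experiment does not depend on
what is present far away \cite{Weinberg}. We impose this on infinite
statistics in two stages, first on probabilities and then on amplitudes.

A \emph{channel} is a nonzero subspace $E\subset\mathcal H_n$ that is
invariant under slot permutations and is spanned by finitely many vectors
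$f_1\otimes\cdots\otimes f_n\otimes\xi$. Let $\Pi_E$ be its projection.
The transition probability, averaged over initial states and summed over
final states, is
\begin{equation}
{\rm Pr}(E\to F)=\frac{{\rm Tr}\,(\Pi_FS\,\Pi_ES^\dagger)}{\dim E}.
\end{equation}
For a unit vector $f\in\mathfrak h$ put
$f_{\boldsymbol x}=U(\boldsymbol x)f$. Let $E\vee f_{\boldsymbol x}$ be
the channel spanned by the vectors of $E$ with $f_{\boldsymbol x}$
inserted in any of the $n+1$ positions. Our requirement is that, for all
$E$, $F$ and $f$,
\begin{equation}\label{C}
\lim_{|\boldsymbol x|\to\infty}
{\rm Pr}(E\vee f_{\boldsymbol x}\to F\vee f_{\boldsymbol x})
={\rm Pr}(E\to F).
\end{equation}
This condition adds only one spectator. It ignores phases and does not
treat the ordering as observable. We require it for both directions of
time, that is, for $S$ and for $S^\dagger$. In a CPT invariant theory
either requirement implies the other.

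\emph{If $S$ is unitary and both $S$ and $S^\dagger$ obey
Eq.~(\ref{C}), then}
\begin{equation}\label{rule}
[S,N]=0 .
\end{equation}

To prove this, take channels $E\subset\mathcal H_n$ and
$F\subset\mathcal H_{n'}$ with $n'<n$. Since $S\Pi_ES^\dagger\le1$, any
two channels satisfy
\begin{equation}\label{dim}
{\rm Pr}(E\to F)\le\frac{\dim F}{\dim E}.
\end{equation}
There is a finite-dimensional $V\subset\mathfrak h$ with
$E\subset V^{\otimes n}\otimes\mathcal F$. As $f_{\boldsymbol x}$ tends
weakly to zero, it lies outside $V$ for large $|\boldsymbol x|$. Choose a
linear functional that vanishes on $V$ and equals one on
$f_{\boldsymbol x}$. Applied to slot $j$ of a sum of insertions, it
recovers the vector in which $f_{\boldsymbol x}$ was inserted at position
$j$. The $n+1$ insertions are therefore independent. The same holds for
$F$, so
\begin{equation}
\dim(E\vee f_{\boldsymbol x})=(n+1)\dim E,\qquad
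\dim(F\vee f_{\boldsymbol x})=(n'+1)\dim F .
\end{equation}
Fix $\epsilon>0$ and add $k$ spectators one after another. By
Eq.~(\ref{C}), each can be placed so far away that it changes the
probability by less than $\epsilon/k$. Applying Eq.~(\ref{dim}) to the
last pair of channels gives
\begin{equation}\label{bound}
{\rm Pr}(E\to F)\le\epsilon+\frac{\dim F}{\dim E}\prod_{j=1}^k\frac{n'+j}{n+j}
\le\epsilon+\frac{\dim F}{\dim E}\,\frac{n'+1}{n'+k+1}.
\end{equation}
Letting $k\to\infty$ and $\epsilon\to0$, we get $\Pi_FS\Pi_E=0$. Channels
span a dense subspace, so $S$ never lowers $N$. The same argument for
$S^\dagger$ shows that $S$ never raises $N$, and Eq.~(\ref{rule})
follows.

No Hamiltonian, local field, mass gap or Lorentz invariance was used. The
rule forbids pair creation and annihilation. It also forbids the
$2\leftrightarrow3$ reactions allowed in Ref.~\cite{CCL1}, and the
emission of a quon by ordinary matter, however close $|q|$ is to one. For
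bosons and fermions all insertions of a spectator give the same state up
to sign, so the product in Eq.~(\ref{bound}) does not arise.

Number conservation is not sufficient for Eq.~(\ref{C}). Take a scalar
with $\mathscr H=\lambda\phi^-\phi^-\phi^+\phi^+$. The prescription
(\ref{A}) gives
\begin{equation}
S=1-i\lambda\sum_iT_{i,i+1}+O(\lambda^2),\qquad
T=\int d^4x\,\phi^-\phi^-\phi^+\phi^+\Big|_{\mathfrak h\otimes\mathfrak h}.
\end{equation}
Choose orthogonal two-particle channels with $\Pi_FT\Pi_E\ne0$, and a
spectator whose momentum support is disjoint from those of their wave
packets. At fixed $P$ the operator $T$ has rank one, and its norm is
proportional to the bounded two-body phase space. By the first result of
the Appendix, a term in which $T$ acts on the distant spectator tends to
zero. The pair therefore scatters normally when the spectator is in slot
1 or 3, and does not scatter when it is in slot 2. At order $\lambda^2$,
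\begin{equation}\label{twothirds}
{\rm Pr}(E\vee f_{\boldsymbol x}\to F\vee f_{\boldsymbol x})
\to\tfrac23\,{\rm Pr}(E\to F).
\end{equation}
The additivity condition of Refs.~\cite{CCL1,CCL2} misses this effect
because it adds the spectator at the end of the row of slots. Interleaved
orderings cannot be discarded, since they arise whenever the middle one
of three particles flies away.

We now turn to amplitudes. By Eq.~(\ref{rule}) each distant subsystem can
keep its own slots, and the usual factorization becomes
\begin{equation}\label{Fweak}
\langle J^x_{w'}\Phi,SJ^x_w\Psi\rangle\to
\delta_{ww'}\langle\Phi,S^{\otimes c}\Psi\rangle
\end{equation}
for all $c$, all orderings and all vectors of bounded energy. Taking
$\Phi=S^{\otimes c}\Psi$ and using Eq.~(\ref{orth}), we see that for
unitary $S$ this is equivalent to
\begin{equation}\label{F}
\|(SJ^x_w-J^x_wS^{\otimes c})\Psi\|\to0 .
\end{equation}
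Let $\mathcal G$ be the set of unitary operators that obey Eq.~(\ref{F}),
commute with $N$ and $P$, and equal one on the vacuum and on one-particle
states. Equation (\ref{F}) is preserved under products and inverses, so
$\mathcal G$ is a group. Its elements satisfy Eq.~(\ref{C}), as one sees
by taking $c=2$ with the spectator as the second subsystem.

Call a bounded Hermitian operator $K$ \emph{connected} if it commutes
with $N$ and $P$, vanishes on the vacuum and on one-particle states, and
obeys
\begin{equation}\label{conn}
\|KJ^x_w\Psi\|\to0
\end{equation}
whenever $\Psi$ has bounded energy and at least two of its factors are
orthogonal to the vacuum. The Appendix shows that
\begin{equation}\label{exp}
K\ \text{connected}\quad\Longrightarrow\quad
e^{it\mathcal B(K)}\in\mathcal G\quad\text{for all real }t .
\end{equation}
It also shows that these operators generate everything. Let $\Delta_r$
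project onto $rm_0\le\mathcal M<(r+1)m_0$. Consider sequences
$K_2,K_3,\dots$ of connected operators with $K_r=\Delta_rK_r$ and with
spectral measures carried by $(-\pi,\pi]$, and put
$B_r=\mathcal B(K_r)$.

\emph{The formula}
\begin{equation}\label{param}
S=\lim_{R\to\infty}
e^{iB_2/2}\cdots e^{iB_R/2}\,e^{iB_R/2}\cdots e^{iB_2/2}
\end{equation}
\emph{is a one-to-one correspondence between these sequences and
$\mathcal G$. At bounded energy only finitely many factors differ from
one. The operator $S$ is Poincar\'e invariant, CPT invariant, or
invariant under slot permutations if and only if every $K_r$ is.}

The kernels $K_r$ are independent of one another, and they may create and
absorb ordinary particles. Thus Eq.~(\ref{param}) is the general solution
of unitarity and the cluster condition (\ref{F}).

\section{CPT symmetry}\label{s4}
For a conventional Dirac field, the proof that bilinears transform
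correctly under CPT uses anticommutation. Infinite statistics has no such
relation, but we shall see that none is needed.

Let $\theta$ be the usual antiunitary CPT operator on $\mathfrak h$. Let
$\Theta$ act as $\theta$ in every slot and as the usual CPT operator on
$\mathcal F$. CPT invariance means $\Theta S\Theta^{-1}=S^\dagger$ for
the $S$-matrix and $\Theta K\Theta^{-1}=K$ for a Hermitian kernel. Let
$\psi^+$ annihilate a spin-$\frac12$ particle of mass $m$, and let
$\psi^{-c}$ create its antiparticle. Then \cite{Weinberg,CCL2}
\begin{equation}\label{cpt}
\Theta\psi^+(x)\Theta^{-1}=-\gamma_5\psi^{-c*}(-x),\qquad
\Theta\psi^{-c}(x)\Theta^{-1}=-\gamma_5\psi^{+*}(-x).
\end{equation}
A star on a field is the adjoint of each component. The matrices
$\gamma_5$ and $\beta=i\gamma^0$ are real and symmetric, and they
anticommute.

Let $M$ be any of $1$, $\gamma^\mu$, $[\gamma^\mu,\gamma^\nu]$,
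$\gamma_5\gamma^\mu$, $\gamma_5$, multiplied by a phase that makes
$\Gamma=\beta M$ Hermitian. If $M$ has $\rho$ Lorentz indices, then
$\gamma_5\Gamma\gamma_5=-(-1)^\rho\Gamma$. Define the Hermitian one-body
density
\begin{equation}\label{j}
j_M=\psi^{+\dagger}\,\Gamma\,\psi^+-\psi^{-cT}\,\Gamma^*\,\psi^{-c*}.
\end{equation}
In both terms the creation field stands on the left.

Under a Lorentz transformation $\psi^+$ and $\psi^{-c}$ are multiplied by
the same spinor matrix $D$. In the first term $\Gamma$ becomes
$D^\dagger\Gamma D$, and in the second $\Gamma^*$ becomes
\begin{equation}
D^T\Gamma^*D^*=(D^\dagger\Gamma D)^* .
\end{equation}
Tensor transformation laws have real coefficients, so both terms
transform as the same tensor. Next, Eq.~(\ref{cpt}) and antilinearity
give, without reordering any operators,
\begin{equation}\label{jcpt}
\Theta j_M(x)\Theta^{-1}
=\big[\psi^{-cT}\gamma_5\Gamma^*\gamma_5\psi^{-c*}
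-\psi^{+\dagger}\gamma_5\Gamma\gamma_5\psi^+\big](-x)
=(-1)^\rho j_M(-x).
\end{equation}
This is the conventional law for all five bilinears. In particular, if
$j^\mu$ is the density for $M=i\gamma^\mu$, the coupling $A_\mu j^\mu$ is
a CPT invariant scalar.

The opposite conclusion in Ref.~\cite{CCL2} rests on the fact that
$\bar\psi M^*\psi$ is not covariant. However, the expression produced by
CPT has the form $\psi^T\beta M^*\psi^*$. Its spinors are conjugated
together with the matrix, and it is covariant.

We can now give an exact $S$-matrix for the exchange of a vector boson of
mass $m_B>0$. On $\mathfrak h\otimes\mathfrak h$ define
\begin{equation}\label{born}
\langle p_1'p_2'|K_{\rm Born}|p_1p_2\rangle
=(2\pi)^4\delta^4(P'-P)\,e^2\,
\frac{\langle p_1'|j^\mu(0)|p_1\rangle\langle p_2'|j_\mu(0)|p_2\rangle}
{(p_1-p_1')^2+m_B^2},
\end{equation}
with spin and charge labels suppressed. This kernel is Hermitian,
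Poincar\'e invariant and symmetric in the two slots. It is CPT invariant
because $\theta$ preserves momenta and the two signs from
Eq.~(\ref{jcpt}) cancel. The denominator is at least $m_B^2$. At fixed
$P$ the kernel is therefore a bounded function of the initial and final
directions, and defines a compact operator.

The operator $K=2\arctan(K_{\rm Born}/2)$, extended by zero to all other
states, has the same symmetries. It is bounded, and it is compact at
fixed $P$, so it is connected by the Appendix. By Eq.~(\ref{exp}),
\begin{equation}\label{model}
S=e^{i\mathcal B(K)}=\exp\Big(i\sum_{i<j}K_{ij}\Big)
\end{equation}
is unitary, Poincar\'e invariant, CPT invariant and clustering, for every
real $e$ and every particle number. For two particles it is the familiar
$K$-matrix unitarization of one-vector exchange. So Lorentz invariance
does not force CPT violation in vector-spinor interactions.

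\section{Renormalization}\label{s5}
In a conventional renormalizable theory, finitely many parameters
determine covariant amplitudes to all orders. For infinite statistics the
Dyson series does not achieve this, even with vertices bilinear in the
infinite statistics field.

Take $\mathscr H=g\phi^-\phi^+\chi$, where $\phi$ has mass $m$ and $\chi$
is an ordinary scalar of mass $m_B<m$. With invariant normalization, the
order $g^2$ amplitude for $\phi(p)\chi(k)\to\phi(p')\chi(k')$ is
proportional to $d(p+k)+d(p-k')$. Here $d$ is the propagator of
Refs.~\cite{CCL1,CCL2},
\begin{equation}\label{prop}
d(\ell)=\frac1{2\omega(\omega-\ell^0)}
=\frac1{\ell^2+m^2}-\frac1{2\omega(\omega+\ell^0)},\qquad
\omega=\sqrt{\boldsymbol\ell^2+m^2}.
\end{equation}
Near threshold both $p+k$ and $p-k'$ are future timelike. The two
subtracted terms are then strictly positive, and both tend to zero under
a large boost. The amplitude therefore depends on the frame. Higher
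orders cannot repair this. The Lorentz transformations of asymptotic
states do not depend on $g$, so an invariant $S(g)$ has invariant
expansion coefficients.

We shall instead obtain the kernels from an auxiliary conventional
theory. It contains $L$ flavors of an ordinary Dirac or complex scalar
field of mass $m$, together with neutral massive bosons whose Fock space
is $\mathcal F$. Its Lagrangian is renormalizable and $U(L)$ invariant,
and all its particles are stable. Examples are the Yukawa theory, the
coupling $\lambda(\sum_a|\phi_a|^2)^2$, and the coupling
$ieA_\mu\sum_a\bar\psi_a\gamma^\mu\psi_a$ with $0<m_B<2m$
\cite{Boulware}. Masses and fields are renormalized on shell, and all
normalization conditions are independent of $L$.

We use two standard results.

(i) The renormalized $S$-matrix $S^{(L)}$ of such a massive theory exists
as an operator-valued formal power series on a dense domain of wave
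packets. It is unitary and is invariant under the Poincar\'e group, CPT
and $U(L)$ \cite{EG1,EG2,Weinberg}. It has the form
$S^{(L)}=\,:\!e^{C}\!:$, where $C$ is the sum of connected graphs.

(ii) Let $X$ be a series of normal-ordered connected graphs with no term
of order zero. Then $e^{X}=\,:\!e^{C_X}\!:$, where $C_X$ is the sum of
connected graphs with vertices $X$ joined by on-shell lines. This is the
linked cluster theorem; see Sec.~4.4 of Ref.~\cite{Weinberg}.

Let $b_a^\dagger(f)$ create the state $f\in\mathfrak h$ with flavor $a$.
For $L\ge n$, we define an isometry by giving slot $a$ the flavor $a$:
\begin{equation}
V_n(f_1\otimes\cdots\otimes f_n\otimes\xi)
=b_1^\dagger(f_1)\cdots b_n^\dagger(f_n)\,\xi .
\end{equation}
The operator $V_n^\dagger S^{(L)}V_n$ is in general not unitary, because
it omits pair production. We therefore restrict the logarithm, and set
\begin{equation}\label{ren}
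\eta^{(L)}=-i\log S^{(L)},\qquad
\eta_n(L)=V_n^\dagger\eta^{(L)}V_n,\qquad
S\big|_{\mathcal H_n}=e^{i\eta_n(0)} .
\end{equation}
The value at $L=0$ is defined in the first step below.

\emph{To all orders in the couplings, Eq.~(\ref{ren}) defines a finite
unitary $S$-matrix that is invariant under the Poincar\'e group, CPT and
slot permutations. Its only parameters are the masses and couplings of
the auxiliary theory. For every ordering it has the expansion}
\begin{equation}\label{part}
S_{\beta\alpha}=\sum_{\rm partitions}
S^C_{\beta_1\alpha_1}S^C_{\beta_2\alpha_2}\cdots ,
\end{equation}
\emph{in which each cluster keeps its slots and $S^C$ is a sum of
connected graphs.}

The proof has three steps. First we consider the dependence on $L$. At a
given order, $\eta^{(L)}$ is a finite sum of products of coefficients of
$S^{(L)}$. By Wick's theorem it is a finite sum of graphs, some of whose
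lines are on shell. Flavor is carried along continuous lines. The
external states fix the flavors of the open lines, and each closed line
gives a factor $L$. By induction on the order, the same counting makes
the counterterms polynomials in $L$. Hence each coefficient of
$\eta_n(L)$ is a polynomial in $L$, which defines $\eta_n(0)$. By
Lagrange interpolation, each coefficient of $\eta_n(0)$ is a finite
\emph{real} linear combination of its values at large integers $L$. It is
thus finite, and it involves no new parameter.

Second we check the symmetries. By (i), $\eta^{(L)}$ is Hermitian and
commutes with the Poincar\'e group, CPT and flavor permutations. The map
$V_n$ intertwines the first two. It turns slot permutations into flavor
permutations, up to a sign that cancels between $V_n^\dagger$ and $V_n$.
So $\eta_n(L)$ is Hermitian and has all three symmetries. These
properties survive real linear combinations and pass to $\eta_n(0)$. Its
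exponential is therefore unitary and has the stated invariances.

Third we prove Eq.~(\ref{part}). Suppose that the part $\eta'$ of
$\eta^{(L)}$ of order less than $\nu$ is a sum of connected graphs. By
(ii), $e^{i\eta'}=\,:\!e^{C'}\!:$ with $C'$ connected. This agrees with
$S^{(L)}$ below order $\nu$, so $C'$ agrees with $C$ below that order.
Comparing the terms of order $\nu$ gives
\begin{equation}
i\,[\eta^{(L)}]_\nu=[C]_\nu-[C']_\nu .
\end{equation}
By induction, $\eta^{(L)}$ is a sum of connected graphs.

Between $V_n^\dagger$ and $V_n$, such a graph absorbs the particles whose
flavors form some set $I\subset\{1,\dots,n\}$, and it must emit the same
flavors. Its flavored operators can be grouped into even pairs
$b_a^\dagger b_a$, so the remaining particles cause no signs. By flavor
symmetry its kernel is independent of $n$ and of the position of $I$.
This remains true at $L=0$. Thus $\eta_n(0)$ is the restriction to
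$\mathcal H_n$ of $\mathcal B(K)$, where $K$ is one series of connected
graphs that serves for all $n$. Through $V_n$ it is a sum of ordinary
normal-ordered operators that preserve the range of $V_n$. Applying (ii)
to it gives Eq.~(\ref{part}) and completes the proof.

Equation (\ref{part}) is cluster decomposition in the usual sense of
perturbation theory \cite{Weinberg}. We do not claim that the series
converges, or that its coefficients obey the norm limit (\ref{F}).

The amplitudes have a simple form below the pair threshold. In the
auxiliary theory, consider the states in which flavors $1,\dots,n$ have
charge $\pm1$ and the other flavors have charge zero. Those orthogonal to
the range of $V_n$ contain at least $n+2$ flavored particles. For
$\mathcal M<(n+2)m$, charge conservation therefore makes the range of
$V_n$ invariant, and
\begin{equation}
e^{i\eta_n(L)}=V_n^\dagger S^{(L)}V_n .
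\end{equation}
Both sides are polynomial in $L$ at each order, so we may set $L=0$. In
this region $S$ is the sum of the ordinary renormalized covariant Feynman
graphs with one open line per slot and no closed flavor line. Above the
threshold, Eq.~(\ref{ren}) keeps the theory unitary without producing
pairs.

\section{Crossing symmetry}\label{s6}
In conventional theory, amplitudes related by moving particles between
the initial and final states are expected to be boundary values of one
analytic function. We need only a weak form of this property. For
$S\in\mathcal G$, define $S^C$ recursively by Eq.~(\ref{part}). We say
that $S$ obeys \emph{crossing} if a connected amplitude vanishes whenever
one of its crossed reactions, with at least two particles on each side,
is forbidden at all momenta.

\emph{If $S\in\mathcal G$ obeys crossing, then the infinite statistics
particles are free: $S=1\otimes S_{\mathcal F}$ on every $\mathcal H_n$.}

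Since $S$ and $S^\dagger$ equal one on the vacuum and on one-particle
states, every connected amplitude other than a free line has at least two
particles on each side. Consider one with $r\ge1$ incoming and $r$
outgoing infinite statistics particles, and with $s$ ordinary legs. Cross
it so that the initial state consists of exactly two infinite statistics
particles. The final state then contains $2r-2$ of them, which
Eq.~(\ref{rule}) forbids unless $r=2$. If $r=2$ and $s\ge1$, take instead
one infinite statistics particle and one ordinary particle as the initial
state. This reaction changes $N$ from 1 to 3 and is also forbidden.

The only remaining interaction of infinite statistics particles is
$T=S-1$ on $\mathfrak h\otimes\mathfrak h$. By Eq.~(\ref{part}),
$S=S'\otimes S_{\mathcal F}$, where $S'$ is the sum of $\prod T_{ij}$
over all sets of disjoint pairs $i<j$ of slots.

For unit vectors $f_1,f_2,g_1,g_2\in\mathfrak h$ define
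\begin{equation}
s_{n_1n_2}=\langle g_1^{\otimes n_1}\otimes g_2^{\otimes n_2},\,
S'\,f_1^{\otimes n_1}\otimes f_2^{\otimes n_2}\rangle,\qquad
t_{ab}=\langle g_a\otimes g_b,T\,f_a\otimes f_b\rangle .
\end{equation}
Counting the ways to choose the pairs gives
\begin{equation}
\sum_{n_1,n_2}s_{n_1n_2}\frac{z_1^{n_1}z_2^{n_2}}{n_1!\,n_2!}
=\exp\Big(\sum_a\langle g_a,f_a\rangle z_a
+\tfrac12t_{11}z_1^2+t_{12}z_1z_2+\tfrac12t_{22}z_2^2\Big).
\end{equation}
Unitarity gives $|s_{n_1n_2}|\le1$, so the left side is bounded by
$e^{|z_1|+|z_2|}$. The real part of a nonzero quadratic form grows
quadratically along some ray in $\mathbb C^2$. The quadratic form must
therefore vanish. In particular $t_{12}=0$ for all choices of the
vectors, so $T=0$ and $S'=1$.

The last step is related to Aks's theorem that scattering implies
production \cite{Aks}, and the growth argument is of the type introduced
by Marcinkiewicz \cite{Marc}. Unlike Fredenhagen's theorem, the result
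does not assume local observables. It shows that the loss of crossing in
Eq.~(\ref{model}) cannot be avoided by a better choice of kernels.

\section{Conclusions}\label{s7}
For every $|q|<1$, unitarity and cluster decomposition require the number
of quons plus antiquons to be conserved. For massive particles,
Eq.~(\ref{param}) gives all $S$-matrices that factorize for every
ordering. They include exact interacting examples with Poincar\'e and CPT
invariance, and vector-spinor interactions are among them. Equation
(\ref{ren}) gives renormalized amplitudes with these symmetries to all
orders, with finitely many parameters. Crossing symmetry is incompatible
with any interaction of these particles.

Our constructions are $S$-matrix theories and do not provide local
interacting fields. The selection rule also covers massless particles
whenever a unitary $S$-matrix obeying Eq.~(\ref{C}) exists. The
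classification and the renormalized theory use a mass gap.

\appendix*
\section{Non-perturbative methods}
Here we prove the statements used in Secs.~\ref{s3} and \ref{s4}. All
vectors have bounded energy. The maps $J_w^x$ and $\mathcal B(K)$
conserve energy, and at bounded energy they are bounded uniformly in $x$.
In particular, for bounded Hermitian $K$, the operator $\mathcal B(K)$ is
a direct sum of bounded Hermitian operators and is self-adjoint.

We begin with two-body kernels. Let $K$ be a bounded Hermitian operator
on $\mathfrak h\otimes\mathfrak h$ that commutes with $P$ and is compact
at each fixed $P$. Extend it by zero to all other states. We claim that
$K$ is connected.

Only components with two one-particle subsystems contribute to
Eq.~(\ref{conn}). By translation invariance it suffices to show that
$Ke^{-i\boldsymbol p_1\cdot\boldsymbol y}\psi\to0$ as
$|\boldsymbol y|\to\infty$. At fixed $P$ above threshold we have
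$\boldsymbol p_1=\boldsymbol b+Q\boldsymbol n$, where $\boldsymbol n$ is
the direction in the center-of-mass frame and $Q$ is an invertible
matrix. Now
\begin{equation}
\int d\boldsymbol n\,h(\boldsymbol n)\,
e^{-i(Q\boldsymbol n)\cdot\boldsymbol y}\to0
\end{equation}
when $h$ is a spherical harmonic, because spherical Bessel functions
decay. By density this holds for every integrable $h$. So
$e^{-i\boldsymbol p_1\cdot\boldsymbol y}\psi$ tends weakly to zero at
almost every $P$, and a compact operator turns this into convergence in
norm. Dominated convergence in $P$ proves the claim.

Next we prove Eq.~(\ref{exp}). Splitting the particles of a combined
state into two groups is the same as splitting each subsystem and
combining the pieces. Thus
\begin{equation}\label{split}
J_{(I,I^c)}^\dagger J_w^x\Psi=(J^x_{w'}\otimes J^x_{w''})\,\Xi_I ,
\end{equation}
where $w'$ and $w''$ are the orderings that $w$ induces on $I$ and $I^c$.
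The vector $\Xi_I$ is obtained by splitting every factor of $\Psi$ into a
first and a second piece, with the usual signs for ordinary fermions. It
does not depend on $x$, because splitting commutes with translations.

Insert Eq.~(\ref{split}) in Eq.~(\ref{B}), and decompose $\Xi_I$
according to which of the $c$ first pieces are nonempty. If none is, $K$
gives zero. If at least two are, the term tends to zero by
Eq.~(\ref{conn}) and uniform boundedness. If only the $j$th is, $K$ acts
within subsystem $j$ and commutes with its translation. These last terms
add up to $\mathcal B(K)$ acting on the $j$th factor, which we write as
$\mathcal B(K)_j$. Hence
\begin{equation}
\Big\|\Big(\mathcal B(K)J_w^x-J_w^x\sum_{j=1}^c\mathcal B(K)_j\Big)\Psi\Big\|\to0 .
\end{equation}
By uniform boundedness the same relation holds for every power, and then
for the norm convergent exponential series. This is Eq.~(\ref{F}) for
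$e^{it\mathcal B(K)}$. Since $\mathcal B(K)$ commutes with $N$ and $P$
and vanishes on the vacuum and on one-particle states, Eq.~(\ref{exp})
follows.

We now prove the classification (\ref{param}). The invariant mass of a
union of groups of particles is at least the sum of their invariant
masses. A group on which $K_r$ acts has mass at least $rm_0$, and any
additional particle raises the total to at least $(r+1)m_0$. Therefore
\begin{equation}\label{window}
B_r=K_r\quad\text{for }\mathcal M<(r+1)m_0,\qquad
B_r=0\quad\text{for }\mathcal M<rm_0 .
\end{equation}
At bounded energy, the product (\ref{param}) is thus a finite product of
elements of $\mathcal G$. It follows that it belongs to $\mathcal G$.

Conversely, let $S\in\mathcal G$ and put $W_2=S$. States with
$\mathcal M<2m_0$ contain at most one particle, so $W_2=1$ on them.
Suppose that $W_r\in\mathcal G$ equals one for $\mathcal M<rm_0$. Define
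\begin{equation}\label{log}
K_r=-i\Delta_r\log W_r ,
\end{equation}
with the phase taken in $(-\pi,\pi]$. This operator is bounded and
Hermitian, commutes with $N$ and $P$, and vanishes on the vacuum and on
one-particle states.

To check Eq.~(\ref{conn}), let $\Psi$ have at least two nonempty factors.
Let $\Psi'$ be its component with total invariant mass in
$[rm_0,(r+1)m_0)$, so that $\Delta_rJ_w^x\Psi=J_w^x\Psi'$. Each factor of
$\Psi'$ has mass less than $rm_0$, because some other factor contributes
at least $m_0$. Hence $W_r^{\otimes c}\Psi'=\Psi'$. The inequality
$|t|\le\frac\pi2|e^{it}-1|$ for $|t|\le\pi$, together with Eq.~(\ref{F}),
now gives
\begin{equation}
\|K_rJ_w^x\Psi\|\le\frac\pi2\|(W_r-1)J_w^x\Psi'\|
=\frac\pi2\|(W_rJ_w^x-J_w^xW_r^{\otimes c})\Psi'\|\to0 .
\end{equation}
So $K_r$ is connected. By Eqs.~(\ref{exp}) and (\ref{window}), the
operator
\begin{equation}\label{step}
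W_{r+1}=e^{-iB_r/2}\,W_r\,e^{-iB_r/2}
\end{equation}
belongs to $\mathcal G$ and equals one for $\mathcal M<(r+1)m_0$. The
induction continues, and solving Eq.~(\ref{step}) for $S$ gives
Eq.~(\ref{param}).

The sequence is unique. In any representation (\ref{param}), $S$ and
$K_2,\dots,K_{r-1}$ determine $W_r$ through Eq.~(\ref{step}). Equation
(\ref{window}) gives $W_r=e^{iK_r}$ on the range of $\Delta_r$, and the
restriction on the spectrum then forces Eq.~(\ref{log}).

Finally we treat the symmetries. By Eq.~(\ref{B}), if $K$ commutes with
the Poincar\'e group, with all slot permutations, or with $\Theta$, then
so does $\mathcal B(K)$. For the unitary symmetries, invariance of all
$K_r$ thus implies invariance of $S$. The converse follows by induction
from Eqs.~(\ref{log}) and (\ref{step}), since these symmetries commute
with $\Delta_r$.

If all $K_r$ commute with $\Theta$, then
$\Theta e^{iB_r/2}\Theta^{-1}=e^{-iB_r/2}$. The product (\ref{param})
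reads the same in both directions, so $\Theta S\Theta^{-1}=S^\dagger$.
Conversely, suppose that $\Theta W_r\Theta^{-1}=W_r^\dagger$, which holds
for $r=2$ when $S$ is CPT invariant. Then
$e^{i\Theta K_r\Theta^{-1}}=e^{iK_r}$. Both exponents have phases in
$(-\pi,\pi]$, so $\Theta K_r\Theta^{-1}=K_r$. Equation (\ref{step}) then
gives $\Theta W_{r+1}\Theta^{-1}=W_{r+1}^\dagger$, which completes the
induction.

\end{document}
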